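# Complete Picard-Fuchs Equations with Whitham Times in 𝒩=2 Supersymmetric Yang-Mills Theory for Every Simple Gauge Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Whitham times deform the Seiberg-Witten differential of pure $\mathcal N=2$ Yang-Mills theory. Picard-Fuchs equations for the deformed periods have been available for SU(2) and SU(3). We derive them in closed form for every simple gauge group and any finite number of times. At rank $r$ there are $r(r-1)/2+1$ equations of second order, and the times enter only through two polynomials in the moduli. For every nonzero choice of the times, the solutions are exactly the $2r$ periods, and the system generates all linear differential equations that they share. Each deformed period is an explicit second-order operator applied to a Seiberg-Witten period. Conversely, we show that the Whitham differentials exhaust, up to exact forms, the polynomial differentials whose moduli derivatives have holomorphic cohomology classes.

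## I. Introduction

The low energy effective action of pure $\mathcal N=2$ Yang-Mills theory is fixed by the periods of a meromorphic differential on a family of curves [1]. For any simple gauge group these are the spectral curves of a periodic Toda chain [2,3], and the periods can be studied through their Picard-Fuchs equations. Such equations were derived for classical groups in Refs. [4–6]. Ito and Yang wrote them in flat coordinates for the simply laced groups [7] and for $B_r$, $C_r$ and $G_2$ [8].

The Seiberg-Witten differential is also the first member of a Whitham hierarchy [2,9]. Gorsky *et al.* [10] constructed the higher members for SU($r+1$), and Takasaki [11] did so for the other classical groups. Ohta [12] connected this hierarchy with the Picard-Fuchs equations. For SU($r+1$) he expressed the moduli derivatives of the second, third and fourth differentials through those of the first, and obtained Picard-Fuchs equations as consistency conditions. He found the equations at nonzero higher times for SU(3), left higher ranks aside because of their length, and raised the problem of exceptional groups. We know of no later work giving equations with Whitham times in these cases.

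In this paper we give the equations for all simple groups and all times, and prove that they form a complete system. The main step is to use the branch points as moduli. The first and second derivatives of the Seiberg-Witten differential then form a symplectic basis of the cohomology, in which any Whitham differential can be expanded explicitly. This supplies the equation that replaces the scaling relation when the higher times break homogeneity.

Several of our tools are familiar. Variation of branch points, and the Egorov-type equations it leads to, are standard in Whitham theory [13,14]. Our first-order relation has the form of a generalized Legendre transformation [15]. One of our intersection numbers is a case of the residue formula for the Donagi-Markman cubic [16]. For simply laced groups, the polynomials that carry the times are known as descendant one-point functions [17]. The new results are the statements (B), (C) and (D) below.

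Section II sets up the curves and the Whitham differentials. Section III derives the differential relations among them. Section IV gives the complete system and a converse, followed by the examples of SU($r+1$) and $G_2$. Section V is a summary.

## II. Whitham hierarchy for a simple gauge group

### A. Seiberg-Witten curves

Let $G$ have rank $r$, Coxeter number $h$ and dual Coxeter number $g$. Its curve [3] is built from a simply laced root system of rank $\ell$ and a diagram automorphism $\sigma$ of order $k$.

| $G$ | root system | $k$ | $g$ | $F_0(p,q)$ | added term |
|---|---|---|---|---|---|
| $A,D,E$ | that of $G$ | 1 | $h$ | simple singularity | $z+\mu/z$ |
| $B_r$ | $A_{2r-1}$ | 2 | $2r-1$ | $p^{2r}+q^2$ | $(z+\mu/z)p$ |
| $C_r$ | $D_{r+1}$ | 2 | $r+1$ | $p^r+pq^2$ | $(z+\mu/z)q$ |
| $F_4$ | $E_6$ | 2 | 9 | $p^3+q^4$ | $(z+\mu/z)q$ |
| $G_2$ | $D_4$ | 3 | 4 | $p^3+q^3$ | $zp+\mu q/z$ |

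Here $F_0$ has weighted degree $h$, and $\mu\ne0$ is a fixed multiple of $\Lambda^{2g}$. Let $\mathfrak h$ and $W$ be the Cartan subalgebra and Weyl group of the simply laced system, with invariant form $(\ ,\ )$. Put $\zeta=e^{2\pi\mathrm i/k}$.

Deform $F_0$ to $F=F_0+\sum_a t^am_a$, where the monomials $m_a$ are a basis of the Jacobi ring. By the theorem of Brieskorn and Slodowy [18], the $t^a$ can be identified with basic $W$-invariants $t^a(x)$ on $\mathfrak h$, of degrees $d_a=h-\deg m_a$. The product $\Delta(t)$ of all roots is then a constant times the product of the $\ell$ critical values of $F$. The identification is compatible with diagram automorphisms as follows.

- For $k=2$, $\sigma$ changes the sign of the variable in the last column.
- For $k=3$, $\sigma$ multiplies the coefficients of $p$ and $q$ by $\zeta$ and $\zeta^{-1}$. A second automorphism $\tau$ exchanges $p$ and $q$.

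We put $\tau=1$ for $k\le2$, and write $t^a(\sigma x)=\chi_at^a(x)$.

The $r$ coefficients with $\chi_a=1$ are the moduli $u_a$. We denote the constant term, of degree $h$, by $u_*$. Setting the other coefficients to zero and adding the last column gives a point $\gamma(z)=u+ze_++\mu z^{-1}e_-$ of the deformation space. The curve, in cameral form, and its differential are

$$C=\{(x,z)\in\mathfrak h\times\mathbb C^*:\ t(x)=\gamma(z)\},\qquad dS_{\rm SW}=x\,\frac{dz}{z}.\tag{2.1}$$

Evaluating a weight on $x$ gives the usual spectral curves. A period of an $\mathfrak h$-valued differential is a linear combination of integrals of its components over closed cycles. From the table,

$$\ell h=rkg,\qquad h\le kg,\qquad d_a\le g\ \text{ if }\chi_a\ne1.\tag{2.2}$$

Let $\Gamma$ be the group generated by $W$ and the maps $(x,z)\mapsto(\sigma x,\zeta z)$ and $(x,z)\mapsto(\tau x,\mu/z)$. The quotient $C/\Gamma$ is the line with coordinate

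$$w=z^k+\mu^kz^{-k},\qquad \frac{dz}{z}=\frac{dw}{\theta},\qquad\theta^2=k^2(w^2-4\mu^k).\tag{2.3}$$

An $\mathfrak h$-valued function on $C$ is called *equivariant* if it transforms under $\Gamma$ as $x$ does. All moduli derivatives are taken at fixed $z$, so they preserve equivariance.

### B. Branch points

The function $\Delta(\gamma(z))$ is $\Gamma$-invariant, so it is a polynomial $\delta(w,u)$. We claim that $\delta$ has degree $r$ in $w$, and that for generic $u$ its roots $w_1,\dots,w_r$ satisfy

$$w_i\ne w_j\ \ (i\ne j),\qquad \partial w_i/\partial u_*\ne0,\qquad w_i^2\ne4\mu^k.\tag{2.4}$$

We also claim that $C$ is then smooth and connected.

First, $\Delta(e_+)\neq0$. Indeed, $e_+$ corresponds to $F_0+m$ with $m=1$, $p$ or $q$. At a critical point with critical value zero, Euler's identity forces $m=0$. This is impossible for $k=1$. For $k>1$ it contradicts criticality, since $\partial F_0/\partial m$ vanishes on $m=0$. By homogeneity and (2.2), the leading term of $\delta$ is therefore $\Delta(e_+)w^r$.

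Next, add a generic linear function to $F_0$. Its critical points are nondegenerate by Sard's theorem. The critical values are distinct, because their gradients with respect to the linear coefficients are the critical points themselves. Such a function belongs to our family, after a rescaling that adjusts $\mu$. (In type $A$, a linear term in a variable entering only through its square merely shifts $u_*$.) Up to a constant, $\delta$ is monic in $u_*$, so it has no repeated factor, and the $w_i$ are generically distinct. Monicity also prevents a root from being constant along a line in the $u_*$ direction. This proves (2.4).

Thus $\gamma(z)$ crosses the discriminant transversally at smooth points, and $C$ is smooth with simple ramification over the $z$-plane. The image of $C$ in $\mathfrak h$ is the inverse image of a line for $k\le2$, and of a conic for $k=3$. It is a smooth complete intersection. Its projective closure is smooth at infinity too, because the $dt^a$ are independent where $t(x)$ is a nonzero multiple of $e_\pm$. A projective complete intersection curve is connected. Finally, $C$ equals this image for $k=3$ and is a ramified double cover of it for $k\le2$. Hence $C$ is connected.

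From now on $u$ is generic. We write $\bar C$ for the compactified curve, and call its points over $z=0,\infty$ the points at infinity.

### C. Whitham differentials

Choose $y_1\in\mathfrak h$ with $t(y_1)=e_+$, and put $\lambda=z^{1/g}$. The implicit function theorem applied to $x/\lambda$ gives

$$x=y_1\lambda+\sum_{n>0}y_{-n}\lambda^{-n}.\tag{2.5}$$

Each $y_{-n}$ is a polynomial in $u$ and $\mu$, homogeneous of degree $n+1$ when $\deg\mu=2g$. The points at infinity form one $\Gamma$-orbit, and $1/\lambda$ is a local coordinate at the chosen one.

Let $\epsilon=e^{2\pi\mathrm i/kg}$. Then $x(\epsilon\lambda)=c\,x(\lambda)$ for a fixed $c\in W\sigma$. Let $\mathfrak h_n$ be the eigenspace of $c$ with eigenvalue $\epsilon^n$. The coefficient of $\lambda^n$ in any equivariant function lies in $\mathfrak h_n$.

The Whitham times are vectors $T_n\in\mathfrak h_n$, $n>0$, with finitely many nonzero. There is a unique equivariant function $R$, regular on $C$, such that

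$$R=\sum_{n>0}T_n\lambda^n+O(\lambda^{-1}).\tag{2.6}$$

The Whitham differential is $dS=R\,dz/z$.

To construct $R$, take $z^j\nabla t^a(x)$ with $j\ge0$ and $\zeta^j\chi_a=1$, and add its image under the last generator of $\Gamma$. The result is equivariant. Its leading term is a nonzero multiple of $\lambda^n\nabla t^a(y_1)$, with

$$n=jg+d_a-1.\tag{2.7}$$

The vectors $\nabla t^a(y_1)$ are a basis of $\mathfrak h$. For each $a$, the smallest value of (2.7) lies strictly between $0$ and $kg$ by (2.2), and the others follow in steps of $kg$. Hence $\mathfrak h_0=0$, and these leading terms are a basis of $\bigoplus_{n>0}\mathfrak h_n\lambda^n$. Successive subtraction now produces $R$ as a polynomial in $x$, $z^{\pm1}$ and $u$. Since $\mathfrak h_0=0$, the differential $dS$ has no residues.

Uniqueness follows from a principle that we shall use repeatedly: *a function without poles on $\bar C$ that vanishes at infinity is zero.*

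Counting the values (2.7) gives

$$\dim\mathfrak h_n=\#\{(a,j):\ \chi_a=1,\ j\ge0,\ n=d_a-1+jh\}.\tag{2.8}$$

For $k=1$ this is immediate. For $B_r$ and $C_r$, both sides equal one for odd $n$ and vanish otherwise. For $F_4$ and $G_2$, both equal one for $n$ prime to 6 and vanish otherwise.

We shall need the three polynomials

$$Q=(y_1,y_{-1}),\qquad K=\sum_{n>0} n\,(T_n,y_{-n}),\qquad H=\sum_{n>0}\frac1n\,(T_n,y_{-n}).\tag{2.9}$$

The first is proportional to the quadratic Casimir. At the Seiberg-Witten point, where $T_1=y_1$ and the other times vanish, we have $R=x$ and $K=H=Q$.

## III. Picard-Fuchs structure in branch point coordinates

### A. First-order relations among the differentials

At a ramification point over $w_i$, one root vanishes. Let $\rho$ be the unit vector along it, and use the local coordinate $s=\sqrt{w-w_i}$. For an equivariant function $f$, the component $f_\rho=(\rho,f)$ is odd in $s$ and the orthogonal component is even. The orthogonal components of $x$ and $R$ are holomorphic in $(w,u)$, so their moduli derivatives have no poles. The remaining components are

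$$x_\rho=b_is+O(s^3),\qquad R_\rho=\beta_is+O(s^3),\qquad b_i\ne0.\tag{3.1}$$

If a tangent vector $\eta$ of the moduli space annihilates every $w_i$, then $\partial_\eta x$ has no poles and vanishes at infinity. It is therefore zero, and so is $\eta$. Thus the $w_i$ are local coordinates. We write $\partial_i=\partial/\partial w_i$, $Q_i=\partial_iQ$, $Q_{ij}=\partial_i\partial_jQ$, and likewise for $K$ and $H$.

**(A)** *The $Q_i$ do not vanish, and*

$$\partial_i\,dS=X_i\,\partial_i\,dS_{\rm SW},\qquad X_i=K_i/Q_i.\tag{3.2}$$

*If $T\ne0$, none of the functions $K_i$ and $H_i$ vanishes identically.*

Near the ramification points over $w_j$ we have $\partial_is=-\delta_{ij}/2s$. Hence $\partial_ix$ and $\partial_iR$ have poles only over $w_i$, with polar parts $-b_i\rho/2s$ and $-\beta_i\rho/2s$. Both vanish at infinity. It follows that $\partial_iR=(\beta_i/b_i)\,\partial_ix$.

To compute the ratio we sum residues, always dividing the sum by $|\Gamma|$. There are $|\Gamma|/2$ points over $w_i$ and $|\Gamma|/kg$ points at infinity. In an invariant differential, a term $A\,dw/s^2$ over $w_i$ therefore contributes $A$, and a term $A\,d\lambda/\lambda$ at infinity contributes $-A/kg$.

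Apply this to $(\partial_ix,dR)$, where $d$ acts along the curve. The contributions are $-b_i\beta_i/4$ and $-K_i/kg$, and they add to zero. Taking also $R=x$, we obtain

$$K_i=-\frac{kg}{4}\,b_i\beta_i,\qquad Q_i=-\frac{kg}{4}\,b_i^2.\tag{3.3}$$

This proves (3.2).

Suppose that $K_i\equiv0$ for some $i$, so that $\partial_iR=0$. A leading term $\beta s^{2m+1}$ in $R_\rho$ would give the nonzero term $-(m+\frac12)\beta s^{2m-1}$ in $\partial_iR_\rho$. Hence $R_\rho$ vanishes near the ramification point, and by connectedness on all of $C$. All roots are conjugate under $W$, so $R=0$ and $T=0$. The same conclusion holds for $H$, since $H$ is the polynomial $K$ for the times $T_n/n^2$.

### B. Consistency conditions

Let $T\ne0$ and $i\ne j$. The function $\partial_i\partial_jR$ vanishes at infinity and has at most simple poles, which lie over $w_i$ and $w_j$. Matching polar parts gives

$$\partial_i\partial_jR=(\partial_j\log\beta_i)\,\partial_iR+(\partial_i\log\beta_j)\,\partial_jR.\tag{3.4}$$

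For $R=x$, equations (3.3) and (3.4) show that $x$ is annihilated by

$$\mathcal L^0_{ij}=\partial_i\partial_j-\frac{Q_{ij}}{2Q_i}\,\partial_i-\frac{Q_{ij}}{2Q_j}\,\partial_j.\tag{3.5}$$

So is every coefficient $y_{-n}$, and hence so are $K$ and $H$. The equation $\mathcal L^0_{ij}K=0$ reads

$$\partial_jX_i=\frac{Q_{ij}}{2Q_i}\,(X_j-X_i).\tag{3.6}$$

Substituting $\beta_i=X_ib_i$ in (3.4), we find that $dS$ is annihilated by

$$\mathcal L_{ij}=\partial_i\partial_j-\frac{Q_{ij}}2\left(\frac{X_j}{X_iQ_i}\,\partial_i+\frac{X_i}{X_jQ_j}\,\partial_j\right).\tag{3.7}$$

Equation (3.6) also gives the operator identity

$$\partial_j\circ X_i\partial_i-\partial_i\circ X_j\partial_j=(X_i-X_j)\,\mathcal L^0_{ij}.\tag{3.8}$$

The left side is the consistency condition of (3.2). Thus the consistency conditions of the whole hierarchy reduce to the $r(r-1)/2$ operators (3.5). Any one flow with distinct $X_i$ already yields all of them.

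### C. A symplectic basis of the cohomology

Let $\mathcal V\subset H^1(\bar C,\mathbb C)\otimes\mathfrak h$ be the space of classes that transform under $\Gamma$ as $dS_{\rm SW}$ does. We first show that $\dim\mathcal V=2r$.

Suppose that $f$ is equivariant and $f\,dz/z$ is holomorphic. The functions $\eta^a=(\nabla t^a(x),f)$ are $W$-invariant. They are even in $s$ with at most simple poles, so they are Laurent polynomials in $z$. They obey $\eta^a(\zeta z)=\chi_a\eta^a(z)$ and grow at most like $\lambda^{d_a-2}$ at $z=\infty$, with the corresponding bound at $z=0$. By (2.2) they are constant, and they vanish unless $\chi_a=1$. Hence $f=\partial_\eta x$ for a tangent vector $\eta$.

Conversely, each $\partial_\eta\,dS_{\rm SW}$ is holomorphic, so the holomorphic part of $\mathcal V$ has dimension $r$. Since $\Gamma$ acts on $\mathfrak h$ by real matrices, the Hodge decomposition gives $\dim\mathcal V=2r$.

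For differentials without residues put

$$\langle\phi,\psi\rangle=\frac1{|\Gamma|}\sum{\rm res}\left(\int\phi,\ \psi\right),$$

where the integral is a local primitive. By Riemann's bilinear relations this is a constant multiple of the intersection form. It is antisymmetric, depends only on cohomology classes, and obeys the Leibniz rule under moduli derivatives.

Write $\omega_i=\partial_i\,dS_{\rm SW}$ and $\omega_i'=\partial_i^2\,dS_{\rm SW}$, and let $\theta_i=\theta(w_i)$. Then

$$\langle\omega_i,\omega_j\rangle=\langle\omega'_i,\omega'_j\rangle=0,\qquad\langle\omega'_i,\omega_j\rangle=\frac{Q_i}{kg\,\theta_i^2}\,\delta_{ij}.\tag{3.9}$$

To verify this, note that infinity does not contribute, since all these differentials are regular there. Over $w_i$ we have $\partial_i^2x_\rho=-b_i/4s^3+O(s^{-1})$. The $\rho$-component of the primitive of $\omega_i'$ is therefore $b_i/2\theta_is+O(s)$. Its product with $\omega_i$ contributes $-b_i^2/4\theta_i^2$, which is the value in (3.9) by (3.3).

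For $j\ne i$, the functions $\partial_jx_\rho$ and $\partial_j^2x_\rho$ are $O(s)$ over $w_i$, so they give no residue there. Over $w_j$, the $\rho$-component of the primitive of $\omega'_i$ is $O(s^3)$, which cancels the poles of $\partial_jx$ and $\partial_j^2x$. This proves (3.9). In particular, the $\omega_i$ and $\omega_i'$ are a basis of $\mathcal V$.

Now pair $dS$ with this basis. The $\rho$-component of its primitive is $O(s^3)$ at every ramification point, so only infinity contributes. There $dz/z=g\,d\lambda/\lambda$ and $\int dS=g\sum_n T_n\lambda^n/n+O(\lambda^{-1})$. Hence

$$\langle dS,\omega_i\rangle=-\frac gk\,H_i,\qquad\langle dS,\omega'_i\rangle=-\frac gk\,H_{ii}.\tag{3.10}$$

Comparing (3.10) with (3.9) determines the class of $dS$ and proves the following relation.

**(B)** *Let $\alpha$ and $a$ be the periods of $dS$ and $dS_{\rm SW}$ over the same cycle. Then*

$$\alpha=-(kg)^2\sum_{i=1}^r\frac{w_i^2-4\mu^k}{Q_i}\left(H_i\,\partial_i^2a-H_{ii}\,\partial_ia\right).\tag{3.11}$$

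The first-order relations determine $\alpha$ up to a constant of integration, whereas (3.11) gives $\alpha$ itself.

## IV. Picard-Fuchs equations with Whitham times

### A. The complete system

Substituting $\partial_ia=\partial_i\alpha/X_i$ in (3.11) shows that $\alpha$ is annihilated by

$$\mathcal L_0=1+(kg)^2\sum_{i=1}^r(w_i^2-4\mu^k)\,\frac{H_i^2}{Q_i}\;\partial_i\circ\frac{Q_i}{K_iH_i}\,\partial_i.\tag{4.1}$$

Our main result is the following.

**(C)** *Let $G$ be any simple group and let $T\ne0$. Work near a point where (2.4) holds and all $K_iH_i\ne0$; by (A), a generic point will do. The solutions of*

$$\mathcal L_0\,\alpha=0,\qquad\mathcal L_{ij}\,\alpha=0\quad(1\le i<j\le r)\tag{4.2}$$

*form a space of dimension $2r$, and they are exactly the periods of $dS$. Every linear differential operator annihilating all the periods lies in the left ideal generated by (4.2). If its order is at most two, it is a combination of the operators (4.2) with functions as coefficients.*

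We have shown that the periods are solutions. Let $I$ be the left ideal, and let $M$ be the span of the $2r$ operators $\partial_i$ and $\partial_i^2$ with holomorphic coefficients. The operator $\mathcal L_0$ reduces $1$ to an element of $M$, and $\mathcal L_{ij}$ does the same for $\partial_i\partial_j$. This disposes of all operators of order at most two.

Next, $\partial_i\mathcal L_{ij}$ reduces $\partial_i^2\partial_j$ to order two. The only remaining third-order term of $\partial_i\mathcal L_0$ is

$$(kg)^2(w_i^2-4\mu^k)\,\frac{H_i}{K_i}\,\partial_i^3,$$

and its coefficient is nonzero. Hence $M+I$ is a left ideal containing $1$, so it contains every operator. The Taylor series of a solution is then fixed by the $2r$ values of $\partial_i\alpha$ and $\partial_i^2\alpha$ at one point.

On the other hand, (3.2) gives

$$\partial_i\,dS=X_i\omega_i,\qquad\partial_i^2\,dS=X_i\omega'_i+(\partial_iX_i)\,\omega_i.$$

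These classes are a basis of $\mathcal V$. The periods therefore realize all $2r$ initial values, and no nonzero element of $M$ annihilates all of them. This proves (C).

The system can be written rationally in the Casimirs. The operator $\mathcal L_0$ is symmetric in the roots of $\delta$, so its coefficients are rational in $u$. The same is true of

$$\sum_{i<j}(w_i^mw_j^n+w_i^nw_j^m)\,\mathcal L_{ij},\qquad0\le m\le n\le r-2.$$

These combinations are equivalent to the $\mathcal L_{ij}$, because the polynomial $\prod_{l\ne i,j}(w-w_l)(w'-w_l)$ singles out the pair $\{i,j\}$.

The periods remain holomorphic at zeros of $K_i$ or $H_i$ where (2.4) holds, so the singularities there are apparent. By (3.2), the product $\prod_iX_i$ is the Jacobian of the deformed special coordinates with respect to the undeformed ones.

### B. Exhaustion of the polynomial differentials

One may ask whether the same curves carry other differentials with the defining property of $dS_{\rm SW}$. Among polynomial ones there are none beyond the hierarchy, even if the property is required only in cohomology.

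**(D)** *Let $f$ be an equivariant polynomial in $x$, $z^{\pm1}$ and $u$. Suppose that every first moduli derivative of $f\,dz/z$ is cohomologous to a holomorphic differential. Then $f\,dz/z$ is cohomologous to $dS$ for a unique constant $T$.*

We first show that every polynomial solution $\varphi$ of $\mathcal L^0_{ij}\varphi=0$ equals $H$, for some $T$, plus a constant. Fix a generic line in the $u_*$ direction. By (2.4), $\partial/\partial u_*=\sum_i e_i\partial_i$ with all $e_i\ne0$. The equations express $\partial_j\varphi_i$, for $j\ne i$, through the first derivatives of $\varphi$. They then express $\partial_i\varphi_i$ through these and $\partial\varphi_i/\partial u_*$. By induction, $\varphi$ is determined up to a constant by the restrictions of the $\partial\varphi/\partial u_a$ to the line.

If $\varphi$ has weighted degree at most $d$, these restrictions are polynomials in $u_*$ of degrees at most $(d-d_a)/h$. By (2.8) they have $\sum_{0<n<d}\dim\mathfrak h_n$ coefficients in all. The polynomials $H$ with $T_n=0$ for $n\ge d$ are solutions of degree at most $d$. By (A) they span, modulo constants, a space of exactly this dimension. Hence they exhaust the solutions.

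Now let $\psi=f\,dz/z$, and let $f_n$ be the coefficient of $\lambda^n$ in $f$. As in (3.10),

$$\langle\psi,\partial_\eta\,dS_{\rm SW}\rangle=-\frac gk\sum_{n>0}\frac1n\,(f_n,\partial_\eta y_{-n}).$$

This is a polynomial one-form on the moduli space. Holomorphic classes pair to zero with each other, so a further derivative acts only on $dS_{\rm SW}$. The one-form is therefore closed and equals $-(g/k)\,d\varphi$ for a polynomial $\varphi$. Moreover,

$$\langle\psi,\partial_i\partial_j\,dS_{\rm SW}\rangle=-\frac gk\,\varphi_{ij}\qquad\text{for all }i,j.$$

Since $\mathcal L^0_{ij}$ annihilates $dS_{\rm SW}$, it annihilates $\varphi$. Thus $\varphi=H+\text{const}$ for a unique $T$. By (3.10), $\psi$ and $dS$ have the same pairings with a basis of $\mathcal V$, which proves (D).

### C. Specialization to SU($r+1$)

Put $N=r+1$. The components of the vector $x$ are the roots of

$$P(x)=x^N-\sum_{j=2}^Nu_jx^{N-j}=z+\mu/z,$$

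and in this subsection $x$ denotes one of them. We normalize the invariant form to be $1/N$ times the standard one. The times are numbers $T_n$ with $N\nmid n$.

Since $P^{n/N}=\lambda^n+O(\lambda^{n-2N})$, times with $n<2N$ give $R=\sum_nT_nP_+^{n/N}$, as in Refs. [10,12]. For larger $n$ the two conventions differ by a constant triangular change of the times. Let $\tilde R$ be the polynomial $R$ for the times $T_n/n^2$.

If $x_i$ are the zeros of $P'$, then $w_i=P(x_i)$, and Lagrange interpolation gives $\partial_iP(x)=P'(x)/[(x-x_i)P''(x_i)]$. With $Q=u_2/N$ we find

$$Q_i=-\frac1{P''(x_i)},\quad Q_{ij}=-\frac{2Q_iQ_j}{(x_i-x_j)^2}\ \ (i\ne j),\quad X_i=R'(x_i),\quad Y_i:=\frac{H_i}{Q_i}=\tilde R'(x_i).$$

The system for arbitrary rank is therefore

$$\mathcal L_{ij}=\partial_i\partial_j-\frac1{(x_i-x_j)^2}\left[\frac{X_j}{X_iP''(x_j)}\,\partial_i+\frac{X_i}{X_jP''(x_i)}\,\partial_j\right],\tag{4.3}$$

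$$\mathcal L_0=1+N^2\sum_i\left(P(x_i)^2-4\mu\right)\frac{Y_i^2}{P''(x_i)}\;\partial_i\circ\frac{P''(x_i)}{X_iY_i}\,\partial_i.\tag{4.4}$$

For SU(3), take $P=x^3-ux-v$ and the two times $T_1,T_2$. Then

$$x_i=\pm\sqrt{u/3},\quad\partial_i=-\frac{\partial_u+x_i\partial_v}{2x_i},\quad X_i=T_1+2T_2x_i,\quad Y_i=T_1+\tfrac12T_2x_i.$$

Write $\mathcal D=4u^3+27v^2-108\mu$, $A=3T_1^2-uT_2^2$ and $B=3T_1^2-4uT_2^2$. Using (4.3) to eliminate $\partial_u^2$ from (4.4) gives

$$1+\frac{\mathcal DA-54u^2vT_1T_2}{3B}\,\partial_v^2+\frac{24uvA-3\mathcal DT_1T_2}{2B}\,\partial_u\partial_v-\frac{45vT_1T_2}{2B}\,\partial_u+\frac{3v(3T_1^2+uT_2^2)}{B}\,\partial_v.$$

This is the operator $\mathcal L_2$ of Ref. [12], with $\mu=\Lambda^2$ in its notation. The denominator found there is $B=3X_1X_2$.

At the Seiberg-Witten point, Ref. [12] argues by counting that $r$ equations suffice. Counting alone does not bound the number of solutions by $2r$, but we can now prove the assertion. With $D_j=\partial/\partial u_j$, the equations are

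$$\mathcal O_j=ND_2D_{j-1}-D_j\circ V\quad(3\le j\le N),\qquad\mathcal S=(E-1)^2-4N^2\mu D_N^2,$$

where $V=\sum_{j<N}(N-j)u_jD_{j+1}$ and $E=\sum_j ju_jD_j$. The operator $\mathcal S$ is the scaling operator of Ref. [7], which annihilates the periods.

For the second flow, (3.2) reads $D_2\alpha=(2/N)Va$ and $D_j\alpha=2D_{j-1}a$ for $j\ge3$. Its consistency conditions are the $\mathcal O_j$ together with

$$J_{ij}=D_iD_{j-1}-D_{i-1}D_j\qquad(3\le i<j\le N).$$

Here the $X_i=2x_i$ are distinct, so by (3.8) these conditions are equivalent to (3.5). By (C), $\mathcal S-\mathcal L_0$ is a combination of the operators (3.5), since it annihilates the periods and the constants. It remains to show that $\mathcal O_jf=\mathcal Sf=0$ implies $J_{ij}f=0$.

The span $\mathcal J$ of the $J_{ij}$ is the kernel of the substitution $D_j\to x^{N-j}$ on quadratic forms. Under this substitution, $J\mapsto J'=[J,V]$ becomes $d/dx$, so it preserves $\mathcal J$. The identity $D_j\mathcal O_i-D_i\mathcal O_j=-ND_2J_{ij}$ gives $D_2Jf=0$ for every $J\in\mathcal J$. The equation $J\mathcal O_if=0$ then becomes

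$$D_i(VJf+J'f)=0\qquad(i\ge3).$$

Suppose that $j<N$ and that $D_jJf$ is constant for every $J\in\mathcal J$. Applying $D_j$ to the last equation gives $D_iD_{j+1}Jf=0$ for $i\ge3$, and this also holds for $i=2$. By induction, every $Jf$ is an affine function of $u$. Finally,

$$0=J_{ij}\mathcal Sf=(E+i+j-2)^2J_{ij}f,$$

and $E+i+j-2$ is invertible on polynomials. Hence $J_{ij}f=0$, as required.

### D. Specialization to $G_2$

Here $F=p^3+q^3+upq+zp+\mu q/z+v$. At a singular point of $F=0$,

$$z=-3p^2-uq,\qquad\mu/z=-3q^2-up,\qquad 2(p^3+q^3)=v-upq.$$

It follows that $\nu=pq$ is one of the two roots $\nu_1,\nu_2$ of $18\nu^2-u^2\nu+3uv-2\mu=0$. With $\kappa_i=\frac{27}2(v+u\nu_i)-u^3$, the branch points obey

$$dw_i=-\kappa_i\,(dv+\nu_i\,du),\qquad w_i^2-4\mu^3=\tfrac14\kappa_i^2\left[(v-u\nu_i)^2-16\nu_i^3\right].$$

Normalize $Q=u$. Then $\partial_i=Q_i\nabla_i$, where

$$\nabla_1=\partial_u-\nu_2\partial_v,\qquad Q_1=-\frac1{\kappa_1(\nu_1-\nu_2)},\qquad Q_{12}=\frac{108v-5u^3}{324(\nu_1-\nu_2)^2}\,Q_1Q_2,$$

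and $\nabla_2$, $Q_2$ follow by exchanging the indices. The operator $\mathcal L^0_{12}$ is proportional to

$$36\partial_u^2-2u^2\partial_u\partial_v+(6uv-4\mu)\partial_v^2+u\partial_v.$$

Its solution of degree six is $v-u^3/216$, which fixes the $T_5$ term of (2.9) up to the normalization of $T_5$. For the two times $T_1,T_5$ we therefore have

$$X_1=T_1-5T_5\left(\nu_2+\frac{u^2}{72}\right),\qquad Y_1=T_1-\frac{T_5}5\left(\nu_2+\frac{u^2}{72}\right),$$

and similarly for $X_2$ and $Y_2$. The complete system consists of (3.7) and

$$\mathcal L_0=1+\frac{36}{(\nu_1-\nu_2)^2}\sum_{i=1}^2\left[(v-u\nu_i)^2-16\nu_i^3\right]Y_i^2\;\nabla_i\circ\frac1{X_iY_i}\,\nabla_i.\tag{4.5}$$

## V. Summary

We have obtained the Picard-Fuchs equations with Whitham times for pure $\mathcal N=2$ Yang-Mills theory with any simple gauge group. They are the operators (3.7) and (4.1), and they require only the branch points and the expansion (2.5). The system is complete for every nonzero choice of the times. Formula (3.11) gives the deformed periods directly from the Seiberg-Witten periods, and the hierarchy contains every polynomial differential with holomorphic moduli derivatives, up to exact forms.

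For exceptional groups we have used the Toda curves throughout, so the comparison with the hyperelliptic proposals suggested in Ref. [12] remains open. Our derivation also relies on the number of independent branch points being equal to the rank, and theories with hypermultiplets will need a further argument.
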